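\documentclass{article}
\usepackage{amsmath,amssymb,theorem,latexsym,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Frac}{\mathrm{Frac}\,}
\newcommand{\qm}{\mathcal{O}_q(\mathrm{Mat}_{n,1})}
\newcommand{\qg}{\mathcal{O}_q(G)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Hilbert's seventeenth problem on quantum spaces:\\
Quantum $(n,1)$-matrix ball and compact quantum groups}
\author{Claude}
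\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\theenumi}{\roman{enumi}}

\begin{abstract}
Artin's theorem on sums of squares is extended to $q$-deformed spaces of
arbitrary dimension, where $0<q<1$. It is shown that every element $f$ of the
quantum $(n,1)$-matrix ball which is non-negative in the Fock representation
satisfies an identity $g^*fg=\sum a_i^*a_i+\sum b_i^*Q_1b_i$ with $g\neq0$,
where $Q_1=1-\sum z_jz_j^*$. A corresponding identity is obtained for each of
the unbounded faithful series. For every simply connected compact semisimple
Lie group $G$, each positive element of $\qg$ is proved to be a sum of
hermitian squares with a denominator. Neither strict positivity nor ellipticity
is assumed. The proofs rest on a classification of the irreducible
representations of the bounded elements in a skew field of fractions.

{\bf MSC-class:} 14P99, 17B37, 47L60, 16K40
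\end{abstract}

\section{Introduction}

The oldest way of showing that an observable of a quantum system is bounded
from below is to write it as a sum of hermitian squares, as one does for the
energy of the harmonic oscillator. For commuting variables, Artin's solution
\cite{Ar} of Hilbert's seventeenth problem says that this method never fails,
provided that denominators are allowed. On a quantum space, points are replaced
by Hilbert space representations. One would like to know whether the positivity
seen in these representations still has an algebraic reason.

On non-compact quantum spaces, this question is tied to integration theory.
K\"ursten and Wagner \cite{KW} single out the admissible representations of the
quantum $(n,1)$-matrix ball $\qm$, which is the $q$-Weyl algebra of Pusz and
Woronowicz \cite{PW}. They find $n+1$ faithful series, labelled $(n-k,0,k)$, and
attach to each of them an invariant integral $h$ given by a weighted trace. A
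polynomial $f$ satisfies $h(b^*fb)\ge0$ for all functions $b$ of finite support
exactly when it is a non-negative operator. However, admissibility is an
analytic requirement which is imposed from outside, and it is not clear how much
of the resulting order is encoded in the defining relations.

In this paper, we show that all of it is, up to a denominator. Let $Q_j$ be the
elements (\ref{Q}) below. If $f\in\qm$ is non-negative in one irreducible
representation of the series $(n-k,0,k)$, then
\begin{equation}\label{main}
 g^*fg=\sum_i a_i^*a_i+\sum_i b_i^*Q_{k+1}b_i-\sum_i c_i^*Q_kc_i
\end{equation}
for some $g\neq0$ and finitely many $a_i,b_i,c_i$ in $\qm$ (Theorem
\ref{ball}). The same method applies to the $q$-deformation $\qg$ of an
arbitrary simply connected compact semisimple Lie group. There every positive
element satisfies $g^*fg=\sum a_i^*a_i$ (Theorem \ref{group}).

Non-commutative versions of Artin's theorem are known for matrix algebras and
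central simple algebras \cite{PS,SS,AU}, and for free algebras and free skew
fields \cite{He,Vo}. The algebras of quantum theory lie between these two
extremes. For the Weyl algebra, Schm\"udgen proved a strict Positivstellensatz
\cite{S1}, which requires $f\ge\varepsilon$ and a condition on the leading part,
and he asked whether Artin's theorem holds without such assumptions \cite{S2}.
A strict Positivstellensatz for the quantum complex plane can be found in
\cite{CSS}, and orderings of quantized algebras were studied in \cite{Ci1}. The
case $k=0$ of (\ref{main}) answers the $q$-analogue of Schm\"udgen's question
for any number of degrees of freedom. We are not aware of an earlier result
without strictness assumptions for the algebras considered here. The undeformed
Weyl algebra is not covered by our method.

Let us describe the approach. We pass to the skew field of fractions $D$ and
consider the C*-algebra $\fC(D)$ obtained from those elements of $D$ which are
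bounded with respect to sums of squares. The main step is to prove that
$\fC(D)$ is \emph{commutative}, and that its characters come from chains of
valuations. In other words, once all denominators are present, only
``classical points at infinity'' remain. This follows from a
non-commutative \L ojasiewicz inequality. Next we show that each such point can
be approached by test vectors, so that a non-negative $f$ has a positive leading
term there. Finally, these local statements are glued to one sum of squares.

Valuations of ordered *-fields go back to Holland \cite{Ho}. The valuation rings
which occur below are in general not invariant under conjugation, a phenomenon
known from \cite{MW}. The use of averaging to descend sums of squares follows
\cite{SS}. The analysis is first carried out for quantum tori, where the
relations are simplest. The quantum disc is then reduced to a torus, and it
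serves as the building block for the ball and for $\qg$.

\section{Preliminaries}

\subsection{Algebraic preliminaries}

We fix $0<q<1$. Unless stated otherwise, algebras are complex and unital. For
subsets $S,S'$ of an algebra, $SS'$ denotes the set of finite sums of products.
If $B$ is a *-algebra, then $B_h$ is its hermitian part and $\Sigma(B)$ is the
set of finite sums $\sum a_i^*a_i$. We write $a\le b$ if $b-a\in\Sigma(B)$.

All algebras $B$ whose fractions we take are Noetherian domains or domains of
finite Gelfand--Kirillov dimension. They therefore have a skew field of
fractions $\Frac B$ \cite{KL}. Since finitely many fractions have a common
denominator, $f\in B$ belongs to $\Sigma(\Frac B)$ if and only if
$g^*fg\in\Sigma(B)$ for some $g\neq0$ in $B$.

Let $D$ be a skew field with involution which is \emph{formally real}, that is,
$\sum a_i^*a_i=0$ implies that all $a_i$ vanish. A \emph{real valuation} of $D$
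is a valuation $v:D\to\R\cup\{\infty\}$, trivial on $\C$, such that
$$ v\Big(\sum a_i^*a_i\Big)=2\min v(a_i). $$
Then $v(a^*)=v(a)$, and the residue skew field $\bar D$ is formally real.
Residues are indicated by a bar.

A \emph{real place} of $D$ is a sequence $D=D^0,D^1,\ldots,D^s=\C$ in which
$D^{j+1}$ is the residue skew field of a real valuation of $D^j$. The composite
of the residue maps is a *-homomorphism $\chi:V\to\C$ on a *-subalgebra $V$ of
$D$. For $a\neq0$, we have $a^{-1}\notin V$ if and only if $a\in\ker\chi$. It
follows that
\begin{equation}\label{obs}
 u\in V,\quad \chi(u)\neq0,\quad w^*uw\in V\quad\Longrightarrow\quad w\in V,
\end{equation}
since otherwise $w^{-1}\in\ker\chi$ and hence $\chi(u)=0$.

\begin{lem}\label{descent}
Let $D\subset D'$ be skew fields with involution, and let $\Theta$ be a finite
abelian group of *-automorphisms of $D'$ fixing $D$ pointwise. Let
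$w_1=1,w_2,\ldots,w_l$ be eigenvectors of $\Theta$ for distinct characters.
Suppose that $W=\sum w_jD$ is stable under left multiplication by a set of
generators of the skew field $D'$. Then each $f\in D\cap\Sigma(D')$ is a sum of
elements $a^*w_j^*w_ja$ with $a\in D$.
\end{lem}
\pf The elements of $D'$ which map $W$ into itself form a subalgebra. It is
closed under inverses because $W$ has finite dimension over $D$. Hence $W=D'$.
Write $f=\sum b^*b$, decompose each $b$ along $W$, and average over $\Theta$.
\epf

In the next lemma, we use standard facts on real closed fields from \cite{BCR}.

\begin{lem}\label{points}
Let $v$ be a Krull valuation of a commutative field $E\supset\R$, trivial on
$\R$, with formally real residue field $\bar E$. Let $\cR\subset E$ be a finitely
generated $\R$-algebra and $a_1,\ldots,a_N\in\cR$ with $v(a_i)\ge0$. Let
$m\in\cR\setminus\{0\}$ be a square in $E$ or satisfy $v(m)\notin2v(E^\times)$.
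Then there is a finitely generated $\R$-algebra $\bar\cR\subset\bar E$,
containing the $\bar a_i$, with the following property. For each homomorphism
$\bar\tau:\bar\cR\to\R$, there are homomorphisms $\xi_\nu:\cR\to\R$ such that
$\xi_\nu(m)>0$ and $\xi_\nu(a_i)\to\bar\tau(\bar a_i)$ for all $i$.
\end{lem}
\pf Let $Z\subset\R^N$ be the closure of the set of points $(\xi(a_i))_i$, where
$\xi:\cR\to\R$ and $\xi(m)>0$. This set is semialgebraic. Suppose that no
$\bar\cR$ works. An ultraproduct of the offending homomorphisms defines an
ordering of $\bar E$, with real closure $\bar R$, such that
$(\bar a_i)\notin Z(\bar R)$.

By the Baer--Krull theorem, this ordering lifts to an ordering of $E$ which is
compatible with $v$ and makes $m$ positive. The real closure $R$ of $E$ contains
a copy of its residue field $\bar R$. For each $\varepsilon>0$ in $\bar R$, the
inclusion $\cR\to R$ is a homomorphism which is positive on $m$ and sends each
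$a_i$ to within $\varepsilon$ of $\bar a_i$. By Tarski's principle, there is such
a homomorphism with values in $\bar R$. Thus $(\bar a_i)\in Z(\bar R)$, a
contradiction. \epf

\subsection{Operator theoretic preliminaries}

Let $B$ be a *-algebra with $-1\notin\Sigma(B)$. Put
$\|a\|:=\inf\{c>0\,;\,a^*a\le c^2\}$. The set $H(B)$ of elements with
$\|a\|<\infty$ is a *-subalgebra, and $\|\cdot\|$ is a C*-seminorm on it
\cite{Ci2}. Let $\fC(B)$ be the separated completion. For $l\times l$ matrices,
we have $H(M_l(B))=M_l(H(B))$ and $\fC(M_l(B))=M_l(\fC(B))$. The identity
$2c(c-a)=(c-a)^2+c^2-a^2$, applied to $a=N-h$ with $N$ large, shows the
following.
\begin{itemize}
\item[(a)] If $h\in H(B)_h$ is positive and invertible in $\fC(B)$, then
$h\ge\varepsilon$ for some $\varepsilon>0$.
\end{itemize}
Now let $D$ be a formally real skew field and $H=H(D)$. If $a^*a\le s$, then
$(1+s)^{-1}$ and $a(1+s)^{-1}$ belong to $H$. Applying (a) to $b^*b$ gives the
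first statement below, and the second is a consequence.
\begin{itemize}
\item[(b)] If $b\in H$ is invertible in $\fC(D)$, then $b^{-1}\in H$. If $a\in D$
and $(1+a^*a)^{-1}$ is invertible in $\fC(D)$, then $a\in H$.
\end{itemize}
For a commutative field $F$, the ring $H(F)_h$ is the real holomorphy ring of
$F_h$. The characters of $\fC(F)$ are the $\R$-places of $F_h$, and each $a\in F$
is a continuous function on them with values in $\C\cup\{\infty\}$ \cite{Be}.

We need two further lemmas.

\begin{lem}\label{residue}
Let $v$ be a real valuation of $D$. Then $v\ge0$ on $H$, and the residue map
sends $H$ onto $H(\bar D)$. A representation of $\fC(D)$ which annihilates
$\{a\in H\,;\,v(a)>0\}$ comes from a representation of $\fC(\bar D)$.
\end{lem}
\pf Reality of $v$ shows that $v\ge0$ on $H$ and that $H$ is mapped into
$H(\bar D)$. Suppose that $\sum\bar a_i^*\bar a_i=1$ in $\bar D$. Choose lifts
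$a_i$ and put $s=\sum a_i^*a_i$. Then $a_i'=2a_i(1+s)^{-1}$ are also lifts, and
$\sum a_i'^*a_i'=4s(1+s)^{-2}\le1$. Hence each element of norm less than one in
$H(\bar D)$ has a lift of norm at most one. This implies the remaining
assertions. \epf

\begin{lem}\label{glue}
Assume that each irreducible representation of $\fC(D)$ is the restriction to $H$
of a real place. Let $f\in D_h$. Suppose that for each real place $\chi:V\to\C$
there exists $c\in D$ such that $c^*fc\in V$ and $\chi(c^*fc)>0$. Then
$f\in\Sigma(D)$.
\end{lem}
\pf The algebra $\fC(D)$ is commutative. By (b), an element which lies in all the
rings $V$ belongs to $H$. Replacing $c$ by $c(1+(c^*fc)^2)^{-1}$, we may assume
that $c^*fc\in H$. By compactness of the spectrum, there is a row
$C=(c_1,\ldots,c_l)$ such that all $u_i=c_i^*fc_i$ lie in $H$ and, for each
$\chi$, some $\chi(u_i)$ is positive. Put
$$ s=CC^*,\qquad P=C^*s^{-1}C,\qquad N=C^*fC . $$

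Fix $\chi$, choose $i$ with $\chi(u_i)>0$, and write $C=c_iw$. The entries of the
row $w$ lie in $V$ by (\ref{obs}), and one of them is $1$. Moreover,
$N=w^*u_iw$ and $P=w^*(ww^*)^{-1}w$. Thus $N$ and $P$ have entries in $V$, and
$\chi(N)$ is a positive multiple of the projection $\chi(P)$.

Consequently $N+1-P$ belongs to $M_l(H)$ and is positive and invertible in
$M_l(\fC(D))$. By (a), it lies in $\Sigma(M_l(D))$. Since $CP=C$, we obtain
$sfs=C(N+1-P)C^*\in\Sigma(D)$. As $s\neq0$, the assertion follows. \epf

\section{Quantum tori}

\subsection{Algebraic relations}

Let $\K$ be an extension field of $\C$ of finite transcendence degree, and let
$\ip{\cdot}{\cdot}:\Z^n\times\Z^n\to\Z$ be a non-degenerate bilinear form.
Consider the $\K$-algebra $\cA$ of Laurent polynomials in commuting variables
$U_1,\ldots,U_n$ and commuting variables $Y_1,\ldots,Y_n$, with
$$ Y^\gamma U^\alpha=q^{\ip{\gamma}{\alpha}}U^\alpha Y^\gamma,
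\qquad \alpha,\gamma\in\Z^n. $$
We call $D=\Frac\cA$ a \emph{torus} if it carries a formally real involution such
that $\K^*=\K$ and $Y_i^*=Y_i$. The torus is \emph{standard} if the $U_i$ are
unitary. Put
$$ \dim D:=\mathrm{trdeg}_\C\K+2n,\qquad F:=\K(Y),\qquad
 M:=\{cY^\gamma\,;\,c\in\K_h^\times,\ \gamma\in\Z^n\}. $$
The elements of the group $M$ are called monomials.

The products $U^\alpha Y^\gamma$ are eigenvectors, with distinct complex
characters, for conjugation by the $U_i$ and $Y_i$. Therefore each term of an
element $b\in\cA$ is a $\C$-linear combination of conjugates of $b$. In
particular, $\cA$ is simple. It also follows that a real valuation $v$ with
$v(U_i)=0$ satisfies
\begin{equation}\label{gauss}
 v\Big(\sum c_{\alpha\gamma}U^\alpha Y^\gamma\Big)
 =\min v(c_{\alpha\gamma}Y^\gamma),\qquad c_{\alpha\gamma}\in\K,
\end{equation}
so that $v(D^\times)=v(M)$.

For such a valuation, let $L=\{\gamma\,;\,v(Y^\gamma)\in v(\K^\times)\}$. Choose
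monomials $m_1,\ldots,m_{n'}$ of value zero whose exponents form a basis of $L$.
Let $\Lambda_0$ be the annihilator of $L$ and write
$\Z^n=\Lambda_0\oplus\Lambda_1$.

\begin{lem}\label{val}
\begin{enumerate}
\item The skew field $\bar D$ is the fraction field of the algebra
$\bar\K[\bar U_i^{\pm1},\bar m_j^{\pm1}]$ of Laurent polynomials. Suppose that
$\bar U^\alpha$ is unitary for all $\alpha\in\Lambda_0$. Then $\bar D$ is a torus
over the field $\bar\K(\bar U^\alpha;\alpha\in\Lambda_0)$, with generators
$\bar m_j$ and $\bar U^\alpha$, $\alpha\in\Lambda_1$. If $v$ is non-trivial, then
$\dim\bar D<\dim D$.
\item Let $D$ be standard. Each homomorphism $M\to\R$ whose restriction to
$\K_h^\times$ is a valuation, trivial on $\R$ and with formally real residue
field, extends to a real valuation of $D$.
\end{enumerate}
\end{lem}
\pf (i): The first two statements follow from (\ref{gauss}). We have
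$\dim\bar D=\mathrm{trdeg}\,\bar\K+n+n'$. If $v$ is non-trivial on $\K$, the
transcendence degree drops. If $v$ is trivial on $\K$ but not on $D$, then
$n'<n$.

(ii): Define $v$ on $\cA$ by (\ref{gauss}), with $v(U_i)=0$. It is multiplicative,
since the leading parts lie in a twisted Laurent polynomial ring without zero
divisors. Let $b_i=\sum U^\alpha b_{i\alpha}(Y)$. The coefficient of $U^0$ in
$\sum b_i^*b_i$ is $\sum b_{i\alpha}^*b_{i\alpha}$. Its terms of minimal value
cannot all cancel, as one sees from the lexicographically highest exponent of
$Y$ among them. Passing to common denominators shows that $v$ is real. \epf

The last argument also shows that the involution with unitary $U_i$ is formally
real whenever $\K$ is.

\subsection{Representations of the bounded elements}

In this subsection, $D$ is a standard torus and $H=H(D)$. The first lemma shows
that denominators remove every region where $Y_1$ is of finite size.

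\begin{lem}\label{wall}
Let $n>0$ and $\eta:=Y_1(1+Y_1^2)^{-1}$. Then $\|\eta\|=0$.
\end{lem}
\pf Choose $U=U^\alpha$ with $UY_1U^*=sY_1$ and $0<s<1$, and put $x=UY_1$. Then
$xx^*=s^2x^*x$. For $\lambda\in\C^\times$, the element $b=1+\lambda x$ satisfies
$$ b^*b=bb^*+(1-s^2)|\lambda|^2x^*x . $$
Hence $R(\lambda):=\lambda x(1+\lambda x)^{-1}$ lies in $H$, and
$\|R(\lambda)\|^2\le(1-s^2)^{-1}$. The identity
$$ R(\lambda)-R(\mu)=(1-\mu/\lambda)R(\lambda)(1-R(\mu)) $$
shows that $R$ is holomorphic as a function from $\C^\times$ to $\fC(D)$. Being
bounded, it is constant. Finally,
$$ U\eta=(R(2)-R(1))\cdot(1+x)(1+2x)(1+Y_1^2)^{-1}, $$
and the second factor belongs to $H$. \epf

The next lemma is a Hardy type inequality. It is important that the set $S$ does
not depend on the rational function to be estimated.

\begin{lem}\label{hardy}
Let $\K_0\supset\C$ be a *-subfield of $\K$ and $\Lambda_0$ a subgroup of $\Z^n$.
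There is a finite set $S\subset\Z^n$ such that
$$ \K_0(U^\alpha;\alpha\in\Lambda_0)\subset\sum_{\gamma\in S}H\K_0Y^\gamma . $$
\end{lem}
\pf Let $u_1,u_2,\ldots$ be the unitaries corresponding to a basis of
$\Lambda_0$. By non-degeneracy, there are elements $t_j=Y^{\gamma_j}$ such that
$t_j$ commutes with $u_i$ if and only if $i\neq j$. Fix $j$ and put $u=u_j$,
$t=t_j$, $E=\K_0(u_1,\ldots,u_{j-1})$. By iteration, it suffices to prove that
\begin{equation}\label{onestep}
 E(u)\subset\sum_{|i|\le2}HEt^i .
\end{equation}
Since $E[u^{\pm1}]\subset HE$, the partial fraction decomposition reduces this to
the elements $p^{-1}$, where $p$ is a power of an irreducible element of
$E[u^{\pm1}]$.

The automorphism $\sigma(a)=tat^{-1}$ fixes $E$ and multiplies $u$ by a positive
number different from $1$. It satisfies $\sigma(a)^*=\sigma^{-1}(a^*)$. A Laurent
polynomial with at least two terms is not associated to any of its proper
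dilates by positive numbers. Therefore $\sigma^{-2}(p^*)$ and $\sigma^{-4}(p^*)$
are coprime, say
$$ 1=b_1\sigma^{-2}(p^*)+b_2\sigma^{-4}(p^*),\qquad b_1,b_2\in E[u^{\pm1}]. $$
This gives
$$ p^{-1}=\sum_{i=1,2}t^{-i}\,\sigma^i(b_i)\,
 \big[\sigma^i(p)^*\sigma^i(p)^{-1}\big]\,t^i . $$
The elements in square brackets are unitary, because $E(u)$ is commutative. Thus
$p^{-1}\in\sum_{i=1,2}t^{-i}HEt^i$. Replacing $t$ by $t^{-1}$, we also get
$p^{-1}\in\sum_{i=1,2}t^iHEt^{-i}$. With $e=(1+t^4)^{-1}$, the elements
$(1-e)t^{-i}$ and $et^i$ lie in $H$ for $i=1,2$. So the decomposition
$p^{-1}=(1-e)p^{-1}+ep^{-1}$ proves (\ref{onestep}). \epf

Let $X$ be the spectrum of the closure of $H(F)$ in $\fC(D)$. It is a compact set
of $\R$-places of $F_h$. By (b), an element of $F$ which is finite at every point
of $X$ belongs to $H$.

Suppose that $\dim D>0$ and $x\in X$. The valuation of $x$ is non-trivial on $M$.
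This is clear if $\K\neq\C$, and it follows from Lemma \ref{wall} if $n>0$. The
image of $M$ is an ordered group of finite rank. Dividing by its largest proper
convex subgroup gives a non-zero homomorphism $M\to\R$. By Lemma \ref{val}(ii),
this extends to a real valuation $v_x$ of $D$, which is unique up to a positive
factor. By construction,
$$ m\in M,\quad v_x(m)>0\quad\Longrightarrow\quad m(x)=0 . $$

We now prove the \L ojasiewicz inequality. Given a real valuation $v$, we write
$M_s:=\{m\in M\,;\,v(m)\ge s\}$.

\begin{prop}\label{loj}
\begin{enumerate}
\item $D=HM$.
\item For each non-trivial real valuation $v$, there exists $J\ge0$ such that
$a\in HM_{v(a)-J}$ for all $a\in D^\times$.
\end{enumerate}
\end{prop}
\pf Both statements are obvious for $n=0$. We assume $n>0$ and use induction on
$\dim D$.

\emph{Approximate inverses.} Let $v$ be a non-trivial real valuation. Let $\K_0$
be generated over $\C$ by hermitian elements of $\K$ whose residues form a
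transcendence basis of $\bar\K$. Let $D_0\subset D$ be the fraction field of
$\K_0[U_i^{\pm1},m_j^{\pm1}]$. This is a standard torus over
$\K_0(U^\alpha;\alpha\in\Lambda_0)$, it is normalized by $M$, and
$\dim D_0=\dim\bar D<\dim D$. The valuation $v$ is trivial on $D_0$. Statement
(i) for $D_0$, together with Lemma \ref{hardy}, yields a number $J$ such that
$D_0\subset HM_{-J}$.

Put $R_s=D_0M_s$. Then $R_sR_t\subset R_{s+t}$ and $R_s^*=R_s$, so
\begin{equation}\label{Rs}
 R_s\subset HM_{s-J}\cap M_{s-J}H .
\end{equation}
Each non-zero $b\in\cA$ lies in $R_{v(b)}$. We claim that for every $N$ there
exists $p$ with
\begin{equation}\label{approx}
 p\in R_{-v(b)},\qquad 1-pb\in R_N,\qquad 1-bp\in R_N .
\end{equation}

After multiplying by a monomial, we may assume that $v(b)=0$. Let
$R_+=\bigcup_{s>0}R_s$. There is a natural homomorphism
$D_0\otimes_{\K_0}\bar\K\to R_0/R_+$, which sends $\bar b$ to the class of $b$.
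The algebra $D_0\otimes_{\K_0}\bar\K$ is a localization of the domain
$\bar\K[\bar U_i^{\pm1},\bar m_j^{\pm1}]$. Since $\bar\K$ is algebraic over
$\K_0$, it is a union of domains of finite dimension over $D_0$, hence a skew
field. So $b$ has an inverse $p_0\in R_0$ modulo $R_+$. Then
$p=\sum_{j<l}(1-p_0b)^jp_0$ satisfies (\ref{approx}) for large $l$.

(i): Since $M\cA\subset HM$, it suffices to show that $b^{-1}\in HM$ for non-zero
$b\in\cA$. Let $x\in X$ and apply (\ref{approx}) to $v_x$. Using (\ref{Rs}) and
$1=(Y_1+Y_1^{-1})\eta$, we find $p_x\in HM$ such that
$$ 1-p_xb=\sum_i\mu_{xi}\,\eta\,h_{xi},\qquad
 h_{xi}\in H,\quad \mu_{xi}\in M,\quad v_x(\mu_{xi})>0 . $$
We may assume that the sum is not empty. Then $\rho_x=\sum_i\mu_{xi}^2$ is a
non-zero element of $F$ which vanishes at $x$. Choose a finite set $X_0\subset X$
such that the sets $\{\rho_x<1\}$, $x\in X_0$, cover $X$, and put
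$$ e_x=\rho_x^{-1}\Big(\sum_{y\in X_0}\rho_y^{-1}\Big)^{-1},\qquad x\in X_0 . $$
We have $\sum e_x=1$. The elements $e_x$ and $e_x\mu_{xi}$ are finite on $X$, so
they lie in $H$. For $P=\sum e_xp_x\in HM$, Lemma \ref{wall} now gives
$\|1-Pb\|=0$. By (b), $(Pb)^{-1}\in H$, and therefore $b^{-1}=(Pb)^{-1}P\in HM$.

(ii): Write $a=b^{-1}c$ with $b,c\in\cA$. By (i), $b^{-1}\in HM_{-l}$ for some
$l$. With $p$ as in (\ref{approx}), we get
$$ a=pc+b^{-1}(1-bp)c\in R_{v(a)}+HR_{N+v(c)-l} . $$
Take $N$ large and apply (\ref{Rs}). \epf

\begin{thm}\label{structure}
Let $D$ be a standard torus. Each irreducible representation of $\fC(D)$ is the
restriction of a real place. In particular, $\fC(D)$ is commutative.
\end{thm}
\pf If $\dim D=0$, then $D=\C$. Let $\dim D>0$, and let $\pi$ be irreducible. By
Lemmas \ref{residue} and \ref{val} and induction on $\dim D$, it is enough to
find a non-trivial real valuation $v$ such that $\pi(a)=0$ whenever $a\in H$ and
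$v(a)>0$.

Let $X_\pi\subset X$ be the spectrum of the closure of $\pi(H(F))$. We identify
continuous functions on $X_\pi$ with operators. By Schur's lemma, all
$x\in X_\pi$ induce the same place of $\K$. Choose $t\in\K_h$ which is infinite
at this place and of the largest archimedean class; if $\K=\C$, let $t=1$. Then
$v_x$ is determined by
$$ \phi(x):=(v_x(t),v_x(Y_1),\ldots,v_x(Y_n))\neq0, $$
and $v_x(m)$ is a linear function of $\phi(x)$ for each $m\in M$. We normalize
$v_x$ so that $\phi(x)$ has maximum norm one.

The map $\phi$ is continuous. Indeed, let $\omega=t^2+\sum(Y_i^2+Y_i^{-2})$,
$m\in M$, and let $j$ and $l>0$ be integers. If $v_x(m)>2j/l$, then $m^l\omega^j$
vanishes at $x$. It is then finite at all $y$ near $x$, which implies
$v_y(m)\ge2j/l$. Apply this to $m$ and $m^{-1}$.

Next we claim the following.
\begin{itemize}
\item[($*$)] Let $x\in X_\pi$, $a\in H$, and $v_x(a)>0$. Then $\phi(x)$ has a
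neighbourhood $O$ such that $\pi(a)g=0$ for all $g\in C(X_\pi)$ supported in
$\phi^{-1}(O)$.
\end{itemize}
For large $l$, Proposition \ref{loj}(ii) gives $(a^*a)^l=\sum h_i\mu_i$ with
$h_i\in H$, $\mu_i\in M$, and $v_x(\mu_i)>0$. Choose $O$ such that
$v_y(\mu_i)>0$ whenever $\phi(y)\in O$. Put $e=(1+\sum\mu_i^2)^{-1}$. On
$\phi^{-1}(O)$, we have $e=1$ and $\mu_ie=0$. Hence
$$ \pi(a^*a)^lg=\pi((a^*a)^le)g=\sum\pi(h_i)\pi(\mu_ie)g=0, $$
and ($*$) follows.

We show that $\phi$ is constant. Suppose that $\phi(x_1)\neq\phi(x_2)$. Then
there is $m\in M$ with $v_{x_1}(m)>0>v_{x_2}(m)$. Let $b\in H$ and
$e=m^2(1+m^2)^{-1}$. Then $v_{x_1}(eb)>0$, and $e(y)=1$ for $\phi(y)$ near
$\phi(x_2)$. By ($*$), we have $g_2\pi(b)g_1=0$ whenever the $g_i$ are supported
over sufficiently small neighbourhoods of $\phi(x_i)$. By compactness and
partitions of unity, the same equation holds for any two continuous functions
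$g_1,g_2$ on $\phi(X_\pi)$ with disjoint supports. Since $b\in H$ is arbitrary,
this contradicts the irreducibility of $\pi$.

Thus $v=v_x$ does not depend on $x\in X_\pi$, and we may take $g=1$ in ($*$).
\epf

\subsection{Positivity on lattices}

We now relate valuations to test vectors. Here the torus $D$ need not be
standard. Let $f\in\cA$, and let $\cY\subset M$ be a finite set. Let
$\cR\subset\K_h$ be a finitely generated $\R$-algebra which contains the real and
imaginary parts of the coefficients of $f$ and of the elements of $\cY$. Given a
homomorphism $\tau:\cR\to\R$ and $\lambda\in(\R^\times)^n$, we let these elements
act on finitely supported functions on $\Z^n$. The coefficients are evaluated by
$\tau$, and
$$ U^\alpha\delta_\beta=\delta_{\alpha+\beta},\qquad
 Y^\gamma\delta_\beta=\lambda^\gamma q^{\ip{\gamma}{\beta}}\delta_\beta . $$
Monomials become functions on $\Z^n$.

We call $f$ \emph{$\cY$-positive} if there are $\cR$ and $C\ge1$ with the
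following property. For each $\tau$ and each choice of signs of
$\lambda_1,\ldots,\lambda_n$, there exist $\lambda$ with these signs and a weight
$\kappa:\Z^n\to[C^{-1},C]$ such that
\begin{equation}\label{pos}
 \sum_\beta\kappa(\beta)\,(f\varphi)(\beta)\,\overline{\varphi(\beta)}\ge0
\end{equation}
for all $\varphi$ supported in the region where $|y|<1$ for all $y\in\cY$. This
property is preserved when $\cR$ is enlarged.

For $f=\sum U^\alpha f_\alpha(Y)$ and $m=cY^\gamma\in M$, put
$$ f_m:=\sum q^{-\ip{\gamma}{\alpha}/2}\,U^\alpha f_\alpha(Y)\,m^{-1}. $$
Then $f_{-m}=-f_m$ and $f_{m^2}=m^{-1}fm^{-1}$. If $m$ is a positive function on
the lattice, then $f_m$ acts as $m^{-1/2}fm^{-1/2}$.

\begin{lem}\label{hered}
Let $v$ be a real valuation with $v(U_i)=0$ such that $\bar U^\alpha$ is unitary
for $\alpha\in\Lambda_0$. Suppose that $v\ge0$ on $\cY$, and let $\bar\cY$ be the
set of non-zero residues of $\cY$. Let $f\neq0$ be $\cY$-positive and $m\in M$
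with $v(m)=v(f)$. If $m$ is a square in $M$, or if $v(m)\notin2v(M)$, then the
residue of $f_m$ is non-zero and $\bar\cY$-positive.
\end{lem}
\pf The residue is non-zero by (\ref{gauss}). Write $f_m$ as a $\C$-linear
combination of terms $U^\alpha\mu$, where $\mu\in M$ and $v(\mu)\ge0$. Consider
the finite list of these $\mu$, the $m_j$, and the elements of $\cY$. Each member
of value zero is a product of powers of the $m_j$ with an element of $\K_h$ of
value zero. Add these elements of $\K_h$ to the list. Enlarge $\cR$ so that
$\cR[Y^{\pm1}]$ contains the list and $m^{\pm1}$.

Fix signs $\epsilon_j$. The residue field of $F_h$ is
$\bar\K_h(\bar m_1,\ldots,\bar m_{n'})$. Composing with a place onto $\bar\K_h$
which sends $\bar m_j$ to $\epsilon_j$, we get a Krull valuation of $F_h$ with
residue field $\bar\K_h$. If $v(m)\notin2v(M)$, then the new value of $m$ is not
divisible by two either. Apply Lemma \ref{points} to $\cR[Y^{\pm1}]$ and our
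list. We obtain $\bar\cR\subset\bar\K_h$, which may be taken independent of the
signs. For each $\bar\tau:\bar\cR\to\R$, there is a sequence
$(\tau_\nu,\lambda_\nu)$ along which $m>0$, the members of positive value tend to
zero, $m_j\to\epsilon_j$, and the listed elements $c\in\K_h$ tend to
$\bar\tau(\bar c)$.

For each $\nu$, there is $\lambda_\nu'$ with the same signs as $\lambda_\nu$ for
which (\ref{pos}) holds. Translating the lattice, we can arrange that the
coordinatewise quotients $\lambda_\nu'/\lambda_\nu$ stay in a compact subset of
$(0,\infty)^n$. Pass to a subsequence such that these quotients converge and the
weights converge pointwise. Along $(\tau_\nu,\lambda'_\nu)$, the members of
positive value still tend to zero, and $m_j$ tends to a non-zero number
$\bar\lambda_j$ of sign $\epsilon_j$.

Since $m>0$, inequality (\ref{pos}) also holds for $f_m$. Each finite subset of
the limiting region defined by $\bar\cY$ eventually lies in the region defined by
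$\cY$. In the limit, we therefore obtain (\ref{pos}) for the residue of $f_m$,
acting on $\Z^n=\Lambda_0\oplus\Lambda_1$ with the parameters
$(\bar\tau,\bar\lambda)$.

This operator and its region are invariant under translation by $\Lambda_0$. The
weights satisfying (\ref{pos}) form a compact convex set, so one of them is
$\Lambda_0$-invariant. Now test with the product of a function on $\Lambda_1$ and
a unitary character of $\Lambda_0$ cut off to a large box, and divide by the
volume of the box. In the limit, we get (\ref{pos}) on $\Lambda_1$, with the
$\bar U^\alpha$, $\alpha\in\Lambda_0$, replaced by the values of an arbitrary
unitary character. This is $\bar\cY$-positivity for the algebra generated by
$\bar\cR$ and the real and imaginary parts of these unitaries. \epf

\section{Quantum disc}

\subsection{Reduction to a standard torus}

Let $\cS_q$ be the *-algebra generated by $w$ and an invertible hermitian element
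$r$ with relations
$$ rw=qwr,\qquad w^*w=1-q^2r^2,\qquad ww^*=1-r^2 . $$
This is the quantum disc with $(1-ww^*)^{\pm1/2}$ adjoined. Let $\cT_q$ be
generated by a unitary $w$ and an invertible hermitian $r$ with $rw=qwr$. As
algebras, $\cS_q\subset\cT_q$ by means of $w^*=(1-q^2r^2)w^{-1}$, and both have
the same fraction field. Their involutions are different.

The following embedding is modelled on the realization of the $q$-oscillator on
continuous $q$-Hermite polynomials \cite{AS}.

\begin{lem}\label{embed}
Let $D'$ be the standard torus generated by a unitary $u$ and a hermitian $S$
with $Su=q^{-1}uS$. Put $\delta=u-u^{-1}$. Then $D=\Frac\cS_q$ embeds into $D'$
as a *-subalgebra such that $D'=D+\delta D$ and $\delta^*\delta\in\Sigma(\cS_q)$.
There is an involutive *-automorphism $\theta$ of $D'$ which fixes $D$ and
satisfies $\theta(\delta)=-\delta$.
\end{lem}
\pf Write $\delta(t)=t-t^{-1}$ and put
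$$ g(u)=\frac{-q}{\delta(u)\delta(qu)},\qquad S'=g(u)S^{-1},\qquad
 L=S+S',\qquad Z=uS+u^{-1}S' . $$
We have $g(u^{-1})=g(u/q)$. It follows that $S'$ is hermitian and that
$u\mapsto u^{-1}$, $S\mapsto S'$ defines an involutive *-automorphism $\theta$,
which fixes $L$ and $Z$. Using $S'u=quS'$, $S'S=g(u)$, and $SS'=g(u/q)$, we
compute
\begin{align*}
 ZL-qLZ&=q\,\delta(u/q)g(u/q)-q\,\delta(qu)g(u)=0,\\
 L^2-Z^*Z&=qu^{-1}\delta(u/q)g(u/q)-qu\,\delta(qu)g(u)=q^2 .
\end{align*}
Hence $r=L^{-1}$ and $w=ZL^{-1}$ satisfy $rw=qwr$ and $w^*w=1-q^2r^2$. The third
relation follows by conjugation with $w$. As the algebra $\cT_q$ is simple, we
obtain an embedding of $D$.

Further, $w^*=q^{-1}Z^*L^{-1}=(u^{-1}S+uS')L^{-1}$, so $w+w^*=u+u^{-1}$. Therefore
$$ \delta^*\delta=4-(w+w^*)^2=(w-w^*)^*(w-w^*)+2(1+q^2)r^2 . $$
The space $W=D+\delta D$ is stable under left multiplication by $\C(u)$. It
contains $S=\delta^{-1}(Z-u^{-1}L)$ and $S\delta=\delta(u/q)S$, so it is stable
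under $S$ as well. As in Lemma \ref{descent}, $W=D'$. \epf

\subsection{Sums of squares on products of discs}

Let
$$ \cB=\cB_1\otimes\cdots\otimes\cB_n\otimes\C[\mathbb{T}^d], $$
where $\C[\mathbb{T}^d]$ is the algebra of trigonometric polynomials. Each
$\cB_l$ is either $\cS_{q_l}$ or $\cT_{q_l}$, with generators $w_l,r_l$, and each
$q_l$ is a positive integer power of $q$. Let $I$ be the set of indices $l$ with
$\cB_l=\cS_{q_l}$. For $l\notin I$, we fix a number $A_l>0$. Consider the
following *-representations of $\cB_l$ on the span of orthogonal vectors
$\delta_i$, where always $w_l\delta_i=\delta_{i+1}$:
\begin{align*}
 l\in I:&\quad i\ge0, & r_l\delta_i&=\pm q_l^i\delta_i, &
   \|\delta_i\|^2&=\textstyle\prod_{j=1}^i(1-q_l^{2j}),\\
 l\notin I:&\quad i\in\Z, & r_l\delta_i&=\pm A_lq_l^i\delta_i, &
   \|\delta_i\|^2&=1 .
\end{align*}
Their tensor products with characters of $\C[\mathbb{T}^d]$, for all choices of
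signs, are called the \emph{lattice representations} of $\cB$.

\begin{thm}\label{product}
If $f\in\cB_h$ is non-negative in all lattice representations, then
$f\in\Sigma(\Frac\cB)$.
\end{thm}
\pf We may assume $f\neq0$. Let $D=\Frac\cB$. Applying Lemma \ref{embed} to the
factors with $l\in I$, we embed $D$ into a standard torus $D'$. Lemma
\ref{descent}, used for one factor at a time, gives
$D\cap\Sigma(D')=\Sigma(D)$. By Theorem \ref{structure} and Lemma \ref{glue}, it
suffices to find, for each real place $\chi$ of $D'$, an element $c\in D$ such
that $\chi(c^*fc)$ is finite and positive.

The place restricts to a real place $D=D^0,\ldots,D^s=\C$, with valuations $v_j$
and composite residue maps $\chi_j$ from a subalgebra of $D^j$ to $\C$. All
$w_l^{\pm1}$ are bounded, because $1-q_l^2\le w_l^*w_l\le1$. So are the $r_l$
with $l\in I$. These elements therefore have images in every $D^j$, which satisfy
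the same relations and which we denote by the same letters. Let $\cY_j$ be the
set of those $r_l$, $l\in I$, which are non-zero in $D^j$.

We claim that $D^j$ is a torus whose generators $U_i$ are products of powers of
the $w_l$, and that $\cY_j$ consists of monomials. For $j=0$, take $U_l=w_l$,
$Y_l=r_l$, and $\K=\Frac\C[\mathbb{T}^d]$. For the induction step, we have to
check the unitarity condition of Lemma \ref{val}(i). If $\alpha\in\Lambda_0$,
then $\bar U^\alpha$ commutes with $\cY_{j+1}$. Hence it involves only those
$w_l$ for which $l\notin I$ or $r_l=0$ in $D^{j+1}$. These are unitary in
$D^{j+1}$, and the claim follows. The set $\cY_s$ is empty, since $D^s$ is
commutative.

The element $f$ is $\cY_0$-positive. Indeed, the numbers $\|\delta_i\|^2$ are
bounded above and away from zero, and they supply the weight $\kappa$.

It remains to prove the following by downward induction on $j$: for each non-zero
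$\cY_j$-positive element $a$ of the torus $D^j$, there exists $c\in D^j$ with
$\chi_j(c^*ac)>0$. For $j=s$, the element $a$ is a positive number. Let $j<s$ and
choose a monomial $m$ with $v_j(m)=v_j(a)$.

Suppose that $v_j(m)\notin2v_j(M)$, and let $b$ be the residue of $a_m$. By Lemma
\ref{hered} for $m$ and $-m$, both $b$ and $-b$ are $\cY_{j+1}$-positive. So
there are $c_\pm$ with $\chi_{j+1}(\pm c_\pm^*bc_\pm)>0$. By (\ref{obs}),
$\chi_{j+1}$ is finite on $c_+^{-1}c_-$. Then $\chi_{j+1}(c_-^*bc_-)\ge0$, a
contradiction.

We may thus take $m=m_0^2$. By Lemma \ref{hered}, the residue of
$m_0^{-1}am_0^{-1}$ is non-zero and $\cY_{j+1}$-positive. Let $c'\in D^j$ be a
lift of the element provided for this residue by the induction hypothesis. Then
$c=m_0^{-1}c'$ has the required property. \epf

\section{Quantum $(n,1)$-matrix ball}

\subsection{Algebraic relations}

The *-algebra $\qm$ is generated by $z_1,\ldots,z_n$. With
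\begin{equation}\label{Q}
 Q_j:=1-\sum_{l=j}^nz_lz_l^*\quad(1\le j\le n),\qquad Q_{n+1}:=1,\qquad Q_0:=0,
\end{equation}
its relations read
$$ z_jz_l=qz_lz_j,\quad z_l^*z_j=qz_jz_l^*\quad(j<l),\qquad
 z_j^*z_j=Q_{j+1}-q^2Q_j . $$
The $Q_j$ commute with each other, and they commute with the $z_l$ up to powers
of $q$.

Fix $0\le k\le n$. Put $\epsilon_j=1$ for $j>k$ and $\epsilon_j=-1$ for $j\le k$.
We recall the irreducible representations $\pi_{k,A}$ of the series $(n-k,0,k)$
from \cite[Proposition 4.1]{KW}. Here $A\in(q,1]$, and $A$ is absent for the Fock
representation $k=0$. The domain of $\pi_{k,A}$ is spanned by an orthonormal
basis with indices $i_j\ge0$ for $j>k$, $i_k\in\Z$, and $i_j\ge1$ for $j<k$. The
generator $z_j$ is a weighted shift of the index $i_j$. The operator $Q_j$ is
diagonal of sign $\epsilon_j$, and $|Q_j/Q_{j+1}|^{1/2}$ has the eigenvalue
$q^{i_j}$, $Aq^{-i_k}$, and $q^{-i_j}$ in the three cases. These representations
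are faithful. For $k>0$, they are unbounded.

Let $\cB=\cB_1\otimes\cdots\otimes\cB_n$, where $\cB_k=\cT_q$ and $\cB_l=\cS_q$
for $l\neq k$. Define
\begin{align*}
 l>k:&\quad \rho_l=r_l, & x_l&=w_l,\\
 l=k:&\quad \rho_l=r_l, & x_l&=w_l(1+\im qr_l),\\
 l<k:&\quad \rho_l=q^{-1}r_l^{-1}, & x_l&=\rho_lw_l^* .
\end{align*}
In all cases,
$$ \rho_lx_l=qx_l\rho_l,\qquad x_l^*x_l=\epsilon_{l+1}-q^2\epsilon_l\rho_l^2,
 \qquad x_lx_l^*=\epsilon_{l+1}-\epsilon_l\rho_l^2 . $$
Put $P_j=\rho_j\cdots\rho_n$ and $P_{n+1}=1$. Then $z_l=x_lP_{l+1}$ satisfy the
relations of $\qm$, with $Q_j=\epsilon_jP_j^2$.

Take $A_k=A$. In each lattice representation of $\cB$, the $z_l$ are weighted
shifts and the $Q_j$ have the eigenvalues listed above. The relations determine
the moduli of the weights, and they determine the phases up to a diagonal
unitary. So every lattice representation restricts to a copy of $\pi_{k,A}$. In
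particular, $\qm$ is embedded in $\cB$.

\subsection{Sums of squares on the quantum $(n,1)$-matrix ball}

\begin{thm}\label{ball}
Let $0\le k\le n$ and let $f\in\qm$ be hermitian. The following statements are
equivalent.
\begin{enumerate}
\item There exist $g\neq0$ and $A$ such that $\pi_{k,A}(g^*fg)\ge0$.
\item There exist $g\neq0$ and finitely many $a_i,b_i,c_i$ in $\qm$ such that
$$ g^*fg=\sum a_i^*a_i+\sum b_i^*Q_{k+1}b_i-\sum c_i^*Q_kc_i . $$
\end{enumerate}
In particular, {\rm(ii)} holds whenever $\pi_{k,A}(f)\ge0$ for some $A$.
\end{thm}
\pf Clearly (ii) implies (i). Assume (i). By Theorem \ref{product},
$f\in\Sigma(D')$, where $D'=\Frac\cB$.

The skew field $D'$ is generated by $D=\Frac\qm$ and the $P_j$. These elements
normalize $D$, and $P_j^2\in D$. The signs of the $P_j$ can be changed
independently by *-automorphisms of $D'$ which fix $D$. Such an automorphism
changes the signs of some $\rho_l$ and $x_l$. If it changes the sign of $r_k$,
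then it sends $w_k$ to the unitary $\pm w_k(1+\im qr_k)(1-\im qr_k)^{-1}$. By
Lemma \ref{descent}, $f$ is a sum of elements $a^*Na$, where $a\in D$ and $N$ is a
product of some of the elements $Q_j':=\epsilon_jQ_j$.

Let $\mathcal{M}\subset D$ be the set of right-hand sides of (ii) with
$a_i,b_i,c_i\in D$. After clearing denominators, it remains to show that all such
products $N$ lie in $\mathcal{M}$. Since $Nz_lz_l^*$ is a positive multiple of
$z_lNz_l^*$, we have $N\in\mathcal{M}$ if and only if
$Nz_lz_l^*\in\mathcal{M}$. For $k\ge1$, we have $z_kz_k^*=Q'_k+Q'_{k+1}$, so
$$ Q'_kQ'_{k+1}z_kz_k^*=Q_k^2Q'_{k+1}+Q_{k+1}^2Q'_k\in\mathcal{M}. $$
Hence $\mathcal{M}$ contains all products of powers of $Q'_k$ and $Q'_{k+1}$.
Every other $Q_j'$ is the sum of one of these two elements and some terms
$z_lz_l^*$. Induction on the number of such other factors in $N$ completes the
proof. \epf

\noindent{\bf Remarks.} The invariant integral of \cite[Proposition 4.4]{KW} is
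$h(b)=\mathrm{Tr}\,\overline{b\Gamma}$ with a strictly positive diagonal operator
$\Gamma$. Testing with operators of rank one shows that $\pi_{k,A}(f)\ge0$ if and
only if $h(b^*fb)\ge0$ for all finite rank operators $b$. So Theorem \ref{ball}
provides an algebraic identity behind every such integral inequality.

The denominator cannot be omitted. For $n=k=1$, the element
$(Q_1+A^2)(Q_1+q^2A^2)$ is non-negative in $\pi_{1,A}$, but not in $\pi_{1,A'}$
for $A'\neq A$. The right-hand side of (ii) is non-negative in all of these
representations. The same example shows that (ii) does not imply
$\pi_{k,A}(f)\ge0$, which explains the form of (i).

\subsection{Application: compact quantum groups}

Let $G$ be a simply connected compact semisimple Lie group with maximal torus
$\mathbb{T}^d$. The Hopf *-algebra $\qg$ is spanned by the matrix coefficients
$C_{\xi,\eta}=\ip{\,\cdot\,\eta}{\xi}$ of the finite dimensional unitary type one
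modules of the quantized enveloping algebra. We recall some results of
Soibelman, see \cite{KS,NT}.

Each simple root $\alpha_i$ gives a *-homomorphism from $\qg$ onto
$\mathcal{O}_{q_i}(SU(2))$, where $q_i$ is a positive integer power of $q$.
Sending the first column of the fundamental matrix to $(w^*,r)$, we obtain
$\pi_i:\qg\to\cS_{q_i}$. Let $\pi_T$ be the restriction to $\mathbb{T}^d$. For a
reduced word $\sigma=s_{i_1}\cdots s_{i_l}$ in the Weyl group, put
$$ \pi_\sigma=(\pi_{i_1}\otimes\cdots\otimes\pi_{i_l}\otimes\pi_T)\Delta^{(l)} . $$
We use two facts. First, $\pi_\sigma$ is injective for the longest element.
Second, let $\eta$ be a highest weight vector of weight $\lambda$ in an
irreducible module, and let $\xi\neq0$ be a vector of weight $\mu$. Then
$\pi_\sigma(C_{\xi,\eta})$ vanishes unless $\mu\ge\sigma\lambda$, and it is
non-zero if $\mu=\sigma\lambda$.

\begin{thm}\label{group}
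Let $f\in\qg$ be positive in the C*-algebra $C(G_q)$. Then there exist $g\neq0$
and $a_1,\ldots,a_l$ in $\qg$ such that $g^*fg=\sum a_i^*a_i$.
\end{thm}
\pf Fix a reduced word $s_{i_1}\cdots s_{i_n}$ of the longest element. It embeds
$\qg$ into
$\cB=\cS_{q_{i_1}}\otimes\cdots\otimes\cS_{q_{i_n}}\otimes\C[\mathbb{T}^d]$.
The lattice representations restrict to bounded *-representations of $\qg$. By
Theorem \ref{product}, $f\in\Sigma(\Frac\cB)$.

Let $\sigma_j=s_{i_{j+1}}\cdots s_{i_n}$. Let $E_j\subset\Frac\cB$ be the skew
field generated by the first $j$ tensor factors and by $\pi_{\sigma_j}(\qg)$,
placed in the remaining factors. Then $E_0=\Frac\qg$, $E_n=\Frac\cB$, and
$E_{j-1}\subset E_j$. It suffices to show that
$E_{j-1}\cap\Sigma(E_j)=\Sigma(E_{j-1})$. Write $i=i_j$, $w=w_j$, and $r=r_j$.

Let $\lambda$ be regular. Then $p=\ip{\sigma_j\lambda}{\alpha_i^\vee}$ is
positive. A vector $\xi_0$ of weight $\sigma_j\lambda$ is a highest weight vector
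for the $i$-th copy of $U_{q_i}(\mathrm{sl}_2)$. It generates a string
$\xi_0,\ldots,\xi_p$, where $\xi_a$ has weight $\sigma_j\lambda-a\alpha_i$. By the
second fact above, $\pi_{\sigma_{j-1}}(C_{\xi_a,\eta})$ is a non-zero multiple of
$$ w^{*(p-a)}r^a\otimes\pi_{\sigma_j}(C_{\xi_0,\eta})\neq0 . $$
Taking the quotient for $a=p-1$ and $a=p$ shows that $\zeta=w^*r^{-1}$ lies in
$E_{j-1}$. Hence
$$ r^2=(1+\zeta^*\zeta)^{-1}\in\Sigma(E_{j-1}). $$
It follows that $E_{j-1}$ contains the subalgebra $\cS^+$ of $\cS_{q_i}$ spanned
by the products of an even number of factors $w$, $w^*$, $r^{\pm1}$.

Now let $\xi_a$ run through an orthonormal basis of weight vectors of any module,
and let $\eta$ be any vector in it. Then
$$ \pi_{\sigma_{j-1}}(C_{\xi_a,\eta})
 =\sum_b\pi_i(C_{\xi_a,\xi_b})\otimes\pi_{\sigma_j}(C_{\xi_b,\eta}), $$
and the matrix $(\pi_i(C_{\xi_a,\xi_b}))$ is unitary. Let $e_a\in\{0,1\}$ be the
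parity of the value of the weight of $\xi_a$ on $\alpha_i^\vee$. The entry with
indices $a,b$ vanishes unless $e_a=e_b$, and then it lies in $\cS^+r^{e_a}$.
Consequently $E_{j-1}$ is generated by the first $j-1$ factors, by $\cS^+$, and
by the elements $r^{e_a}\otimes\pi_{\sigma_j}(C_{\xi_a,\eta})$.

This shows that $r$ normalizes $E_{j-1}$ and that $E_j=E_{j-1}+rE_{j-1}$. If
$r\in E_{j-1}$, there is nothing to prove. Otherwise $a+rb\mapsto a-rb$ is a
*-automorphism of $E_j$, and Lemma \ref{descent} applies because
$r^2\in\Sigma(E_{j-1})$. \epf

\section{Concluding remarks}

The admissible representations of a non-compact quantum space depend on
regularity conditions and on continuous parameters such as $A$. Theorem
\ref{ball} shows that the order which they define does not, once denominators are
admitted. On the series $(n-k,0,k)$, it is generated by the two inequalities
$Q_k\le0\le Q_{k+1}$. The reason is Theorem \ref{structure}. Denominators remove
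the discrete part of the spectrum, and what remains is a commutative space of
real places.

Several questions are left open. Our proof uses compactness and gives no bound
for the degree of $g$. Each series of the ball was treated separately, and we
have not shown that an element which is non-negative in all $n+1$ series is a
pure sum of squares with a denominator. Finally, the condition $q\neq1$ enters
through (\ref{gauss}), which forces every real valuation to be monomial. The
Weyl algebra has many more valuations, and the present paper does not settle
Schm\"udgen's question for it. Lemma \ref{glue} holds for any formally real skew
field, so it reduces that question to analogues of Theorem \ref{structure} and
Lemma \ref{hered}.

\end{document}
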